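\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\CycSp}{\mathrm{CycSp}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fib}{\mathrm{fib}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
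\newtheorem*{thmB}{Theorem B}
\newtheorem*{propC}{Proposition C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the Beilinson fiber square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the theorem of Antieau--Mathew--Morrow--Nikolaus which compares the
rational $p$-adic $\K$-theory of a ring and of its reduction modulo $p$ with
negative and periodic cyclic homology. The underlying square in topological
cyclic homology is obtained without B\"okstedt periodicity, the
Dundas--Goodwillie--McCarthy theorem, or the cyclotomic $t$-structure. We use
instead the universal property of $\THH$ of an $\Einf$-ring and the fact that a
periodic polynomial is constant.
\end{abstract}

\maketitle
\tableofcontents

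\section{Introduction}

\subsection{Fiber squares}
Let $R$ be an associative ring. The Goodwillie--Jones trace
$\tr_{\mathrm{GJ}}\colon\K(R)\to\HC^-(R)$ compares its connective algebraic
$\K$-theory with its negative cyclic homology. Goodwillie \cite{Goo} showed that
this comparison is an equivalence on the relative terms attached to a nilpotent
ideal in a $\QQ$-algebra. After work of Bloch--Esnault--Kerz \cite{BEK},
Beilinson \cite{Bei} found an analog for the ideal $(p)$ in a $p$-complete ring,
under some finiteness hypotheses.

The purpose of this paper is to simplify the proof of the following stronger
statement, known as the Beilinson fiber square. Here $p$ is any prime, $R/p$
means $R/pR$, and taking $\QQ_p$-coefficients means completing at $p$ and then
inverting $p$.

\begin{thmA}[{Antieau--Mathew--Morrow--Nikolaus \cite[Th.~A]{AMMN}}]
There are a map $\tr_{\mathrm{crys}}$ and a commutative square
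\[
\xymatrix{
\K(R;\QQ_p)\ar[r]\ar[d]_{\tr_{\mathrm{GJ}}}&\K(R/p;\QQ_p)\ar[d]^{\tr_{\mathrm{crys}}}\\
\HC^-(R;\QQ_p)\ar[r]&\HP(R;\QQ_p),
}
\]
both natural in the associative ring $R$. When $R$ is commutative and henselian
along $(p)$, the square is cartesian, and hence
$\K(R,(p);\QQ_p)\simeq\Sigma\HC(R;\QQ_p)$.
\end{thmA}

As in \cite{AMMN}, this is deduced from a statement about topological cyclic
homology which holds for all rings.

\begin{thmB}[{\cite[Cor.~3.9]{AMMN}}]
There is a cartesian square, natural in the associative ring $R$,
\[
\xymatrix{
\TC(R;\QQ_p)\ar[r]\ar[d]&\TC(R/p;\QQ_p)\ar[d]^{\beta}\\
\HC^-(R;\QQ_p)\ar[r]&\HP(R;\QQ_p),
}
\]
in which the three unlabeled arrows are the canonical maps.
\end{thmB}

\subsection{The argument and earlier work}
The proof of Theorem~B in \cite{AMMN} combines a formal manipulation of Tate
constructions with two substantial inputs.
\begin{enumerate}
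\item[(i)] The cyclotomic spectrum $\THH(\FF_p)$ is
$E=\tau_{\geq0}(\ZZ^{tC_p})$. This is B\"okstedt periodicity in the refined form
due to Nikolaus--Scholze \cite[Cor.~IV.4.16]{NS}.
\item[(ii)] The map $\TC(R\otimes_{\Sph}\FF_p;\QQ_p)\to\TC(R/p;\QQ_p)$ is an
equivalence. Two proofs are given in \cite{AMMN}. The first passes to
$\K$-theory by the Dundas--Goodwillie--McCarthy theorem for ring spectra
\cite{DGM} and applies a result of Land--Tamme \cite{LT}. The second extends
arguments of Geisser--Hesselholt \cite{GH}, using the cyclotomic $t$-structure
of \cite{AN} and a theory of graded cyclotomic spectra.
\end{enumerate}
The logarithmic version in \cite{BLMP} and the height one version in \cite{DR}
build on the same method. There are also counterparts in syntomic cohomology
\cite{Hau}, \cite[Sec.~4.7]{Bou}, which concern commutative rings and use
prismatic cohomology.

We keep the formal manipulation, but apply it to $E$ directly. It gives the
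square of Theorem~B with $\TC(\THH(R)\otimes E;\QQ_p)$ in the upper right
corner, and the problem is to show that this term depends only on $R/p$.

Our first observation is that (i) is not needed for this. It is enough to have a
map of cyclotomic $\Einf$-rings $\THH(B)\to E$ for \emph{some} connective
$\Einf$-ring $B$ with $\pi_0B=\FF_p$. Indeed, $E$ is then a retract of
$\THH(B)\otimes E$, which allows us to replace $R$ by $R\otimes B$. If $B$ is
obtained from the sphere by freely killing $p$, such a map exists because
$\pi_0\ZZ^{tC_p}=\FF_p$ and $\pi_1\ZZ^{tC_p}=0$ (Lemma~\ref{lem:retract}). No
homotopy group of $\THH(\FF_p)$ or of $\THH(B)$ has to be computed.

To pass from $R\otimes B$ to $\pi_0(R\otimes B)=R/p$, we need the following
version of (ii).

\begin{propC}
Let $Y$ be a connective cyclotomic spectrum, and let $A$ be a connective ring
spectrum such that $p=0$ in $\pi_0A$. Then
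\[
\TC(\THH(A)\otimes Y;\QQ_p)\longrightarrow\TC(\THH(\pi_0A)\otimes Y;\QQ_p)
\]
is an equivalence.
\end{propC}

This statement also follows from \cite[Sec.~3]{AMMN}. Our second observation is
that it has a proof which never examines the Frobenius, and uses only that
$\TC(-;\QQ_p)$ is exact, takes rational values, and lowers connectivity by at
most one. For a trivial square-zero extension $A\oplus M$, multiplication by an
integer $j$ on $M$ acts on each $\TC$-group by a polynomial in $j$. If $p$ kills
$M$, this polynomial is periodic, so its values at $0$ and $1$ agree
(Lemma~\ref{lem:split}). The reduction to this case, by Postnikov towers and
\v{C}ech nerves, is taken from \cite[Sec.~3.2]{AMMN}.

The polynomiality argument is an instance of the method of cross-effects of
Eilenberg--Mac Lane \cite{EM}. Controlling torsion by polynomiality is an old
idea; see \cite{Tou} for a modern account. A different use of polynomial
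functors gives a proof of B\"okstedt's theorem itself \cite[Sec.~5]{BGMN}.

The henselian hypothesis enters exactly as in \cite{AMMN}, through the rigidity
theorem of Clausen--Mathew--Morrow \cite{CMM}. We quote that theorem and do not
simplify its proof, which relies on \cite{DGM} and on calculations in
characteristic $p$. It is needed only for the last sentence of Theorem~A. The
integral refinements in \cite{AMMN} are not treated here.

\subsection*{Notation}
Ring spectra are associative unless called $\Einf$. An undecorated $\otimes$ is
taken over the sphere spectrum $\Sph$, and all tensor products are derived. In
particular, $\HH(R)$ is derived Hochschild homology over $\ZZ$, and $\HC(R)$,
$\HC^-(R)$, $\HP(R)$ are its $S^1$-orbits, fixed points, and Tate construction.
For a spectrum $X$ put $X_{\QQ_p}=X^\wedge_p[1/p]$. If $X$ has an $S^1$-action,
we abbreviate
\[
X^h=(X^{hS^1})_{\QQ_p},\qquad X^t=(X^{tS^1})_{\QQ_p}.
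\]
Residual actions of $S^1/C_p$ are regarded as $S^1$-actions via the $p$th power
map.

\section{The Beilinson fiber square}

In this section we prove Theorems~A and~B using Proposition~C. The proof of the
latter, in Section~\ref{sec:trunc}, depends only on the background facts which
we recall first.

\subsection{Background}
A cyclotomic spectrum will mean a spectrum $X$ with $S^1$-action together with
an equivariant map $\varphi_X\colon X\to X^{tC_p}$, for our fixed prime $p$.
These form a presentable stable $\infty$-category $\CycSp$. We use the following
foundational facts.

\begin{enumerate}
\item[(F1)] For a spectrum $X$ with $S^1$-action, the fiber of
$\can\colon X^{hS^1}\to X^{tS^1}$ is $\Sigma X_{hS^1}$. If $X$ is bounded below,
then $(X_{hC_p})^{tC_p}=0$ (the Tate orbit lemma) and
$(X^{tS^1})^\wedge_p\simeq(X^{tC_p})^{hS^1}$. See
\cite[Cor.~I.4.3, Lem.~I.2.1, Lem.~II.4.2]{NS}.

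\item[(F2)] For bounded below $X\in\CycSp$ one has
$\TC(X;\QQ_p)=\fib(\can-\varphi\colon X^h\to X^t)$ \cite[Sec.~II.4]{NS}. If $X$
is $n$-connective, then $\TC(X;\QQ_p)$ is $(n-1)$-connective
\cite[Lem.~2.5]{CMM}.

\item[(F3)] Colimits and tensor products in $\CycSp$ are computed on underlying
spectra. The functor $\THH$ from ring spectra to $\CycSp$ is symmetric monoidal.
So is the exact functor $C\mapsto C^{\triv}$, which gives a spectrum the trivial
action and the Frobenius $C\to C^{hC_p}\to C^{tC_p}$. A \emph{cyclotomic
$\Einf$-ring}, meaning a commutative algebra in $\CycSp$, is an $\Einf$-ring $X$
with $S^1$-action together with an equivariant $\Einf$-map $\varphi_X$. A map
$X\to X'$ of these is an equivariant $\Einf$-map $f$ together with a homotopy
$\varphi_{X'}\circ f\simeq f^{tC_p}\circ\varphi_X$ of equivariant $\Einf$-maps.
See \cite[Secs.~II.1, IV.2]{NS} and \cite[Sec.~2]{CMM}.

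\item[(F4)] Let $B$ be an $\Einf$-ring and $C$ an $\Einf$-ring with
$S^1$-action. Restriction along $B\to\THH(B)$ identifies the space of
equivariant $\Einf$-maps $\THH(B)\to C$ with the space of $\Einf$-maps $B\to C$.
This is due to McClure--Schw\"anzl--Vogt \cite{MSV}; see
\cite[Prop.~IV.2.2]{NS}.
\end{enumerate}

\begin{definition}
A spectrum, or an object of $D(\ZZ)$, is \emph{negligible} if it is bounded
below and each of its homotopy groups is killed by some positive integer. (In
\cite{AMMN} such objects are called quasi-isogenous to zero.)
\end{definition}

\begin{lemma}\label{lem:negl}\leavevmode
\begin{enumerate}
\item[(1)] Let $\Psi$ be an exact functor to spectra, defined on bounded below
spectra or on bounded below objects of $D(\ZZ)$. If $\Psi$ lowers connectivity
by at most a fixed amount, then it preserves negligible objects. This applies to
$p$-completion and to tensoring with a connective object.
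\item[(2)] A geometric realization of connective negligible spectra is
negligible.
\item[(3)] If $X$ is a negligible spectrum with $S^1$-action, then
$\can\colon X^h\to X^t$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be negligible. For fixed $i$ and large $n$ we have
$\pi_i\Psi(C)=\pi_i\Psi(\tau_{\leq n}C)$. A positive multiple of the identity of
$\tau_{\leq n}C$ is zero, since $\tau_{\leq n}C$ is a finite extension of
Eilenberg--Mac Lane objects with this property. This gives (1). Part (2) follows
from the first quadrant spectral sequence of a simplicial spectrum. In (3), the
homotopy orbit spectral sequence shows that $X_{hS^1}$ is negligible. Hence
$(X_{hS^1})_{\QQ_p}=0$ by (1), and we conclude by (F1).
\end{proof}

\begin{lemma}\label{lem:SZ}
Let $R$ be a ring and $X=\THH(R)$.
\begin{enumerate}
\item[(1)] The map $\TC(X;\QQ_p)\to\TC(X\otimes\ZZ^{\triv};\QQ_p)$ is an
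equivalence.
\item[(2)] The canonical equivariant $\ZZ$-linear map $X\otimes\ZZ\to\HH(R)$ has
negligible fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
The cofiber $\ZZ/\Sph$ of the unit is negligible by Serre's finiteness theorem.
For (1), apply Lemma~\ref{lem:negl}(1) to
$C\mapsto\TC(X\otimes C^{\triv};\QQ_p)$, and note that a negligible rational
spectrum is zero.

The multiplication map $R\otimes\ZZ\to R$ is a retraction of
$R\to R\otimes\ZZ$. Its fiber therefore has underlying spectrum
$R\otimes(\ZZ/\Sph)$, which is connective and negligible. In simplicial degree
$q$, the map in (2) is the $(q+1)$st tensor power over $\ZZ$ of this
multiplication map. Changing one factor at a time, we see from
Lemma~\ref{lem:negl}(1) that its fiber is connective and negligible. Now apply
Lemma~\ref{lem:negl}(2).
\end{proof}

\subsection{Pullback squares}
The argument of this subsection is that of \cite[Secs.~2.1--2.2]{AMMN}, with
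$\THH(\FF_p)$ replaced throughout by
\[
E=\tau_{\geq0}(\ZZ^{tC_p}).
\]
This is an $\Einf$-ring with $S^1$-action. The homotopy groups of $\ZZ^{tC_p}$
are the Tate cohomology groups of $C_p$, namely $\FF_p$ in even degrees and zero
in odd degrees. In particular, $E$ is negligible. The Frobenius of $\ZZ^{\triv}$
factors into equivariant $\Einf$-maps
\[
\ZZ\xrightarrow{\ u\ }E\xrightarrow{\ c\ }\ZZ^{tC_p}.
\]
Here $u$ is the connective cover of $\ZZ^{hC_p}\to\ZZ^{tC_p}$, a map which is an
isomorphism on negative homotopy groups. So the fiber $I$ of $u$ is
$\ZZ_{hC_p}$, as a $\ZZ$-module with $S^1$-action.

\begin{lemma}\label{lem:tate}
If $V$ is a bounded below $\ZZ$-module with $S^1$-action, then
$(V\otimes_\ZZ I)^{tC_p}=0$ and $(V\otimes_\ZZ I)^t=0$.
\end{lemma}

\begin{proof}
Let $\rho\colon S^1\to S^1$ be the $p$th power map. The projection formula gives
an equivariant equivalence $V\otimes_\ZZ\ZZ_{hC_p}\simeq(\rho^*V)_{hC_p}$. Both
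assertions now follow from (F1).
\end{proof}

\begin{construction}[{cf.~\cite[Sec.~IV.4]{NS}}]
Make $E$ into a cyclotomic $\Einf$-ring by setting $\varphi_E=u^{tC_p}\circ c$.
Since $\varphi_E\circ u=u^{tC_p}\circ\varphi_\ZZ$, the map
$u\colon\ZZ^{\triv}\to E$ is a map of cyclotomic $\Einf$-rings. For a connective
ring spectrum $A$, put
\[
\TC_E(A)=\TC(\THH(A)\otimes E;\QQ_p).
\]
The unit of $E$ gives a natural map $\TC(A;\QQ_p)\to\TC_E(A)$.
\end{construction}

\begin{proposition}\label{prop:square}
For every ring $R$ there is a natural cartesian square
\[
\xymatrix{
\TC(R;\QQ_p)\ar[r]\ar[d]&\TC_E(R)\ar[d]\\
\HC^-(R;\QQ_p)\ar[r]&\HP(R;\QQ_p),
}
\]
whose top, left, and bottom arrows are the canonical maps.
\end{proposition}

\begin{proof}
Write $X=\THH(R)$ and $H=\HH(R)$. The maps $u$ and $X\otimes\ZZ\to H$ give a
natural commutative diagram
\[
\xymatrix@C=1.6em{
\TC(X\otimes\ZZ^{\triv};\QQ_p)\ar[r]\ar[d]&(X\otimes\ZZ)^h\ar[r]\ar[d]&
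H^h\ar[r]^-{\can}\ar[d]&H^t\ar[d]^{a}\\
\TC(X\otimes E;\QQ_p)\ar[r]&(X\otimes E)^h\ar[r]&
(H\otimes_\ZZ E)^h\ar[r]^-{b}&(H\otimes_\ZZ E)^t.
}
\]
The left square is cartesian by (F2), because $(X\otimes I)^t=0$ by
Lemma~\ref{lem:tate} with $V=X\otimes\ZZ$.

The middle square has total fiber $(N\otimes_\ZZ I)^h$, where
$N=\fib(X\otimes\ZZ\to H)$ is negligible by Lemma~\ref{lem:SZ}(2).
Lemmas~\ref{lem:negl} and~\ref{lem:tate} give
$(N\otimes_\ZZ I)^h\simeq(N\otimes_\ZZ I)^t=0$. So this square is cartesian too.

In the right square, $a$ is an equivalence by Lemma~\ref{lem:tate}, and $b$ is
an equivalence because $H\otimes_\ZZ E$ is negligible. Thus $a^{-1}b$ identifies
the third vertical arrow with $\can\colon H^h\to H^t$. By
Lemma~\ref{lem:SZ}(1), the rectangle formed by the left and middle squares is
the required square, transposed.
\end{proof}

\begin{corollary}\label{cor:charp}
If $R$ is an $\FF_p$-algebra, then $\TC(R;\QQ_p)\to\TC_E(R)$ is an equivalence.
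\end{corollary}

\begin{proof}
Every term of the cyclic bar construction of $R$ over $\ZZ$ is killed by $p$. By
Lemma~\ref{lem:negl}(2) and (3), the bottom arrow in
Proposition~\ref{prop:square} is an equivalence. Hence so is the top arrow.
\end{proof}

\subsection{Reduction modulo \texorpdfstring{$p$}{p}}
Let $\Sph\{x\}$ be the free $\Einf$-ring on a generator of degree zero. Form the
pushout of $\Einf$-rings
\[
B=\Sph\otimes_{\Sph\{x\}}\Sph
\]
along $x\mapsto p$ and $x\mapsto0$. This is the versal $\Einf$-ring of
characteristic $p$ studied by Szymik \cite{Szy}. It is connective, and
$\pi_0B=\ZZ[x]/(x-p,x)=\FF_p$. By definition, the space of $\Einf$-maps $B\to C$
is the space of paths from $p$ to $0$ in $\Omega^\infty C$. It is therefore
nonempty if $p=0$ in $\pi_0C$, and it is connected if moreover $\pi_1C=0$.

The next lemma takes the place of B\"okstedt periodicity.

\begin{lemma}\label{lem:retract}
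There is a map of cyclotomic $\Einf$-rings $\THH(B)\to E$. Consequently, $E$ is
a retract of $\THH(B)\otimes E$ in $\CycSp$.
\end{lemma}

\begin{proof}
Since $\pi_0E=\FF_p$, there is an $\Einf$-map $B\to E$. By (F4) it extends to an
equivariant $\Einf$-map $f\colon\THH(B)\to E$. By (F3), it remains to find a
homotopy between the two equivariant $\Einf$-maps
\[
\varphi_E\circ f,\quad f^{tC_p}\circ\varphi_{\THH(B)}\ \colon\
\THH(B)\longrightarrow E^{tC_p}.
\]
Using (F4) again, we may regard these as two points in the space of $\Einf$-maps
$B\to E^{tC_p}$. Lemma~\ref{lem:tate} with $V=\ZZ$ gives
$E^{tC_p}\simeq\ZZ^{tC_p}$, so $\pi_1E^{tC_p}=0$ and this space is connected.
This proves the first assertion. For the second, the unit map
$E\to\THH(B)\otimes E$ is split by $f\otimes\id$ followed by the multiplication
of $E$.
\end{proof}

\begin{proposition}\label{prop:modp}
For every ring $R$, the map $\TC_E(R)\to\TC_E(R/p)$ is an equivalence.
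\end{proposition}

\begin{proof}
We have $\THH(-\otimes B)\simeq\THH(-)\otimes\THH(B)$ by (F3).
Lemma~\ref{lem:retract} therefore exhibits our map as a retract of
\[
\TC_E(R\otimes B)\longrightarrow\TC_E((R/p)\otimes B).
\]
The map $R\otimes B\to(R/p)\otimes B$ induces the identity of $R/p$ on $\pi_0$.
So the displayed map is an equivalence, by Proposition~C with $Y=E$. A retract
of an equivalence is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Consider the natural commutative square
\begin{equation}\label{eq:zigzag}
\begin{gathered}
\xymatrix{
\TC(R;\QQ_p)\ar[r]\ar[d]&\TC(R/p;\QQ_p)\ar[d]^{\simeq}\\
\TC_E(R)\ar[r]^-{\simeq}&\TC_E(R/p).
}
\end{gathered}
\end{equation}
The marked arrows are equivalences by Corollary~\ref{cor:charp} and
Proposition~\ref{prop:modp}. They give a natural equivalence
$\TC_E(R)\simeq\TC(R/p;\QQ_p)$ of spectra under $\TC(R;\QQ_p)$. Substitute it
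into Proposition~\ref{prop:square}.
\end{proof}

To return to $\K$-theory we use the cyclotomic trace $\tr\colon\K\to\TC$, whose
composite with the canonical map to $\HC^-$ is $\tr_{\mathrm{GJ}}$.

\begin{theorem}[{Clausen--Mathew--Morrow \cite[Th.~A]{CMM}}]\label{thm:CMM}
Let $(R,J)$ be a henselian pair, with $R$ commutative. For each $n\geq1$, the
cyclotomic trace $\K(R,J)/n\to\TC(R,J)/n$ is an equivalence.
\end{theorem}

\begin{proof}[Proof of Theorem~A]
Define $\tr_{\mathrm{crys}}=\beta\circ\tr$. The required square is obtained by
placing the naturality square of $\tr$ for $R\to R/p$, with
$\QQ_p$-coefficients, on top of the square of Theorem~B. If $R$ is commutative
and henselian along $(p)$, then $\K(R,(p))\to\TC(R,(p))$ is a $p$-adic
equivalence by Theorem~\ref{thm:CMM}. Both squares are then cartesian, and so is
their composite. Its bottom arrow has fiber $\Sigma\HC(R;\QQ_p)$ by (F1), which
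gives the last assertion.
\end{proof}

\begin{remark}[Comparison of the maps]
Our $\tr_{\mathrm{crys}}$ is the map of \cite[Def.~2.14]{AMMN}. To see this,
identify $E$ with $\THH(\FF_p)$ under $\ZZ^{\triv}$ by \cite[Sec.~IV.4]{NS}. Then
$\TC_E(R)=\TC(R\otimes\FF_p;\QQ_p)$, and the square of
Proposition~\ref{prop:square} becomes that of \cite[Th.~2.12]{AMMN} with $p$
inverted. There the upper right corner is identified with $\TC(R/p;\QQ_p)$
through the composite $R\otimes\FF_p\to(R/p)\otimes\FF_p\to R/p$. The first
arrow induces the bottom map of \eqref{eq:zigzag}. The second is a retraction of
$R/p\to(R/p)\otimes\FF_p$, so it induces the inverse of the right vertical map
of \eqref{eq:zigzag}.
\end{remark}

\section{Truncations of ring spectra}\label{sec:trunc}

In this section we prove Proposition~C.

\subsection{Preliminaries}
Fix a connective cyclotomic spectrum $Y$. For a bounded below cyclotomic
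spectrum $X$ and a connective ring spectrum $A$, write
\[
\Phi(X)=\TC(X\otimes Y;\QQ_p),\qquad F(A)=\Phi(\THH(A)).
\]
By (F2), $\Phi$ is an exact functor to rational spectra which sends
$n$-connective objects to $(n-1)$-connective ones. Nothing else about $\Phi$
will be used.

\begin{lemma}[{cf.~\cite[Cor.~2.6]{CMM}}]\label{lem:formal}
The functor $F$ commutes with geometric realizations of connective ring spectra.
The map $F(A)\to F(\tau_{\leq m}A)$ is an isomorphism on $\pi_n$ for $n<m$.
\end{lemma}

\begin{proof}
Tensor powers commute with geometric realizations, so $\THH$ does too. The exact
functor $\Phi$ commutes with partial realizations, as these are finite colimits.
For a simplicial object which is uniformly bounded below, the map from the $k$th
partial realization to the full one has connectivity tending to infinity with
$k$. The connectivity bound for $\Phi$ now gives the first assertion.

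The map $A\to\tau_{\leq m}A$ has $(m+1)$-connective fiber. The same is then true
of its tensor powers, and of the induced map on $\THH$. So the fiber of
$F(A)\to F(\tau_{\leq m}A)$ is $m$-connective.
\end{proof}

\subsection{Square-zero extensions}
In the next two lemmas, $A$ is a connective ring spectrum and $M$ is a
connective $A$-bimodule such that $p\cdot\id_M$ is nullhomotopic as a bimodule
map. We begin with the trivial square-zero extension $A\oplus M$, which is
functorial in $M$.

\begin{lemma}\label{lem:split}
The projection $F(A\oplus M)\to F(A)$ is an equivalence.
\end{lemma}

\begin{proof}
Fix $n\geq-1$. For $j\geq0$, let $g(j)$ be the endomorphism of the $\QQ$-vector
space $\pi_nF(A\oplus M)$ induced by the bimodule map $j\cdot\id_M$. We claim
that
\begin{equation}\label{eq:diff}
\sum_{j=0}^d(-1)^{d-j}\binom dj g(j)=0\qquad\text{for all }d\geq n+3.
\end{equation}
Granting this, Newton's interpolation formula shows that $g(j)$ is a polynomial
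in $j$. As $g(pj)=g(0)$ for all $j\geq0$, this polynomial is constant. But
$g(1)$ is the identity, while $g(0)$ is induced by $A\oplus M\to A\to A\oplus M$.
Hence the projection and the inclusion induce inverse isomorphisms on $\pi_nF$.

To prove \eqref{eq:diff}, let $M_1,\dots,M_d$ be copies of $M$, and put
$A'=A\oplus M_1\oplus\dots\oplus M_d$. Let $e_i$ be the endomorphism of $A'$
induced by the bimodule map which is zero on $M_i$ and the identity on the other
copies. The $e_i$ induce commuting idempotents of $\THH(A')$ in the homotopy
category of $\CycSp$, so
\[
\epsilon=\prod_{i=1}^d\bigl(1-\THH(e_i)\bigr)
\]
is an idempotent as well. Idempotents split in any triangulated category with
countable sums \cite[Prop.~3.2]{BN}. Thus $\epsilon$ is the projection onto a
retract $Z\in\CycSp$ of $\THH(A')$.

We show that $Z$ is $(d-1)$-connective. The $e_i$, and hence $\epsilon$, act on
the first quadrant spectral sequence
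\[
E^1_{q,s}=\pi_s\bigl(A'^{\otimes(q+1)}\bigr)\Longrightarrow\pi_{q+s}\THH(A').
\]
The spectrum $A'^{\otimes(q+1)}$ is the direct sum of the words of length $q+1$
in $A,M_1,\dots,M_d$. On the $E^1$-page, $\epsilon$ is the projection onto the
words in which every $M_i$ occurs. There are no such words when $q+1<d$. For
$k<d-1$, it follows that $\epsilon$ vanishes on the graded pieces of a finite
filtration of $\pi_k\THH(A')$. Being idempotent, it vanishes on this group, and
so $\pi_kZ=0$.

Therefore $\Phi(Z)$ is $(d-2)$-connective, and $\epsilon$ acts by zero on
$\pi_nF(A')$ for $d\geq n+3$. Precompose with the map induced by the diagonal
$M\to M^{\oplus d}$, and postcompose with the map induced by the sum
$M^{\oplus d}\to M$. When the product defining $\epsilon$ is expanded, the term
indexed by $S\subseteq\{1,\dots,d\}$ contributes $(-1)^{|S|}g(d-|S|)$. Summing
over $S$ gives \eqref{eq:diff}.
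\end{proof}

Recall that a square-zero extension $r\colon\widetilde A\to A$ by $M$ is given
by a pullback of ring spectra over $A$,
\[
\xymatrix{
\widetilde A\ar[r]\ar[d]_{r}&A\ar[d]^{s_0}\\
A\ar[r]^-{s}&A\oplus\Sigma M,
}
\]
where $s$ is a section of the projection to $A$ and $s_0$ is the zero section.

\begin{lemma}\label{lem:sqzero}
For any such extension, $F(\widetilde A)\to F(A)$ is an equivalence.
\end{lemma}

\begin{proof}
We argue as in \cite[Prop.~3.6]{AMMN}. Let $\widetilde A_\bullet$ be the
\v{C}ech nerve of $r$. Its realization is $A$: on underlying spectra, the fiber
of $\widetilde A_\bullet\to A$ is the \v{C}ech nerve of $M\to0$, which has an
extra degeneracy.

The first projection $\widetilde A\times_A\widetilde A\to\widetilde A$ is the
base change of $s_0$ along $sr\simeq s_0r$. The base change of $s_0$ along
itself is $A\oplus M\to A$. So this projection is the trivial extension
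$\widetilde A\oplus M\to\widetilde A$. Taking fiber products over
$\widetilde A$, we identify the first projection
$\widetilde A_q\to\widetilde A$ with
$\widetilde A\oplus M^{\oplus q}\to\widetilde A$.

By Lemma~\ref{lem:split}, $F$ inverts this projection, and therefore also its
section, the diagonal $\widetilde A\to\widetilde A_q$. The diagonals form a map
from the constant simplicial object $\widetilde A$ to $\widetilde A_\bullet$.
Lemma~\ref{lem:formal} now gives
$F(\widetilde A)\simeq|F(\widetilde A_\bullet)|\simeq F(A)$.
\end{proof}

\begin{proof}[Proof of Proposition~C]
Let $A$ be connective, with $p=0$ in $\pi_0A$. For $m\geq1$, the map
$\tau_{\leq m}A\to\tau_{\leq m-1}A$ is a square-zero extension by
$\Sigma^m\pi_mA$ \cite[Cor.~7.4.1.28]{HA}. This is a shift of a discrete
bimodule killed by $p$, so Lemma~\ref{lem:sqzero} applies. By induction,
$F(\tau_{\leq m}A)\to F(\pi_0A)$ is an equivalence for every $m$. Taking $m>n$
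in Lemma~\ref{lem:formal}, we conclude that $F(A)\to F(\pi_0A)$ is an
isomorphism on $\pi_n$ for every $n$.
\end{proof}

\end{document}
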